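\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\out}{\operatorname{out}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title{The Holt-Klee condition for oriented matroid programs\\ with directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Holt-Klee theorem, the digraph of a $d$-dimensional linear program has $d$ internally disjoint dipaths from its source to its sink. Fukuda, Moriyama and Okamoto asked whether this holds for oriented matroid programs, whose digraphs may contain directed cycles. The answer is known to be yes for $d\le 4$. We prove a form of the theorem that is valid for every oriented matroid program in every dimension: a set separating the source from the sink has at least $d$ members, unless two of them lie on a common closed directed walk. Consequently there are always $d$ dipaths from the source to the sink that meet only on directed cycles. In each strong component one may moreover prescribe a vertex that at most one of these dipaths uses. The same holds for the cube orientations of P-matroids. The main step shows that a strong component, however complicated, is homologically trivial inside every horizontal half-space. Separators with several members in one strong component are not covered, and for them the question remains open.
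\end{abstract}

\section{Introduction}

Take a $d$-polytope and a linear function with distinct values at its vertices, and direct each edge toward its better endpoint. The resulting \emph{LP digraph} has three well-known properties: (1) it contains no directed cycle, (2) every face has a unique source and a unique sink, and (3) it satisfies the \emph{Holt-Klee condition} \cite{HK}, i.e., there are $d$ internally disjoint dipaths from the source to the sink.

Oriented matroid programs keep the second property and lose the first \cite{EF,om}. Fukuda, Moriyama and Okamoto \cite{FMO} asked about the third, and more generally whether the Holt-Klee theorem can be proved from the oriented matroid axioms. They verified the condition by computer for rank $4$ on $8$ elements. Morris \cite{Mo} proved it for $d\le 4$. Like Holt and Klee, he obtains a dipath from a second objective function. This needs a suitable single-element extension of a minor of rank $d-1$, and such extensions are guaranteed only up to rank $3$.

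Our aim is to find out how much of the Holt-Klee theorem survives in arbitrary dimension when directed cycles are present. We first fix notation, following \cite{om}. Let $M=(E,\LL)$ be an oriented matroid of rank $d+1$ with covector set $\LL$. A \emph{program} of dimension $d$ is a triple $\pi=(M,g,f)$, where $g$ is not a loop and $f\ne g$ is not a coloop. The elements of $E_0=E\setminus\{f,g\}$ are the \emph{constraints}. The \emph{feasible region} $P_\pi$ consists of the covectors of $M\setminus f$ that are positive on $g$ and nonnegative on $E_0$. For a face $x$ of $P_\pi$, let $Z(x)$ be the set of constraints vanishing on $x$.

The \emph{direction} of an edge $x$, seen from its endpoint $v$, is the cocircuit of $(M/g)\setminus f$ that vanishes on $Z(x)$ and is nonnegative on $Z(v)$. The edge is oriented away from $v$ if $f$ is positive on this direction, and toward $v$ if $f$ is negative on it. As in \cite{FMO}, the program is \emph{proper} if $P_\pi$ is bounded and full dimensional and all its edges are oriented. The resulting digraph is the \emph{OMP digraph} $G_\pi^+$. It has a unique source and a unique sink.

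\begin{df}
An \emph{obstacle} in $G_\pi^+$ is an edge, or a vertex other than the source and the sink. Two distinct obstacles are \emph{linked} if some closed directed walk passes through both.
\end{df}

Thus an obstacle that lies on no directed cycle is linked to no other. The following is our main result.

\begin{thm}\label{thm:main}
Let $\pi$ be a proper oriented matroid program of dimension $d$, and let $S$ be a set of at most $d-1$ pairwise unlinked obstacles. Then $G_\pi^+$ has a dipath from the source to the sink that avoids $S$.
\end{thm}

There is no assumption on $M$, and the members of $S$ may lie on directed cycles. Let $R$ be any set of pairwise unlinked obstacles. Give capacity one to the members of $R$ and infinite capacity to all other vertices and edges. By Theorem~\ref{thm:main} every cut has capacity at least $d$, so the integral max-flow min-cut theorem gives the following.

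\begin{cor}\label{cor:paths}
For every set $R$ of pairwise unlinked obstacles, there are $d$ dipaths from the source to the sink, not necessarily distinct, no two of which share a member of $R$.
\end{cor}

We may put into $R$ all obstacles that lie on no directed cycle, together with one obstacle of our choice from each nontrivial strong component. So the Holt-Klee condition can fail only inside strong components. When $G_\pi^+$ has no directed cycle, the corollary is the Holt-Klee condition itself.

G\"artner, Morris and R\"ust \cite{GMR} extended the Holt-Klee theorem to P-matrix linear complementarity problems, whose digraphs can be cyclic even over the reals. Our method also covers their oriented matroid version \cite{To84}. Let $N$ be an oriented matroid of rank $d$ on $\{a_1,b_1,\dots,a_d,b_d,f\}$. Suppose that $N\setminus f$ is a \emph{P-matroid}: each of its circuits has the same nonzero sign at $a_i$ and $b_i$ for some $i$. The sets $\sigma$ containing exactly one of $a_i,b_i$ for each $i$ are then bases, and they form the vertices of a $d$-cube. Assume nondegeneracy, i.e., that the circuit in $\sigma\cup\{f\}$ always has full support, and sign this circuit so that it is positive at $f$. The cube edge that exchanges $e\in\sigma$ is oriented away from $\sigma$ if the circuit is negative at $e$.

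\begin{thm}\label{thm:P}
Theorem~\ref{thm:main} and Corollary~\ref{cor:paths} also hold for this orientation of the $d$-cube.
\end{thm}

We do not decide whether every oriented matroid program satisfies the full Holt-Klee condition. Theorem~\ref{thm:main} says nothing about separators that contain linked obstacles.

The proof uses no second objective function. We take a homology class around the source, parametrized by the $(d-2)$-sphere of directions on which $f$ vanishes, and push it toward the sink. Each obstacle costs one dimension of parameters, and the class cannot die while dimensions remain. This count is in the spirit of the Lusternik-Schnirelmann covering theorem. The real difficulty is a strong component, where there is no order in which to push. We deal with it by showing that the homology in question does not change as the direction moves through a hemisphere, and that it must then vanish for reasons of dimension. The first half of this argument is a combinatorial analogue of the non-characteristic deformation lemma of sheaf theory \cite{KS}, although no sheaf theory is used.

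\section{Reduction of programs to fans}\label{sec:fans}

In this section, we pass from a program to a simplicial complex dual to its feasible region. Over the reals, the corresponding point of view is used in \cite{GMR}. Our complexes are close relatives of the triangulations of oriented matroids studied by Santos \cite{Sa}.

Let $N$ be an oriented matroid of rank $d\ge1$ with a distinguished element $f$. Let $\Delta$ be a simplicial complex on the other elements whose maximal faces, called \emph{cells}, are bases of $N$. Faces with $d-1$ elements are called \emph{ridges}. For a cell $\sigma$ and $e\in\sigma$, let $D(\sigma,e)$ be the cocircuit that vanishes on $\sigma-e$ and is positive at $e$.

\begin{df}
The complex $\Delta$ is a \emph{fan} if it satisfies (F1)--(F3) below.
\begin{itemize}
\item[(F1)] Each ridge $\sigma-e$ lies in exactly one other cell $\sigma'=\sigma-e+e'$, and $D(\sigma,e)_{e'}=-$.
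\item[(F2)] $D(\sigma,e)_f\neq0$ for all $\sigma$ and $e\in\sigma$.
\end{itemize}
The \emph{nodes} of the digraph $G(\Delta)$ are the cells and the ridges. Its arcs are $\sigma\to\sigma-e\to\sigma'$ whenever $D(\sigma,e)_f=+$. The \emph{star} of a face $\tau$ is the subdigraph induced by the nodes containing $\tau$.
\begin{itemize}
\item[(F3)] For every face $\tau$, including $\emptyset$, the star of $\tau$ has a sink $\tp(\tau)$ that can be reached within the star from each of its nodes.
\end{itemize}
\end{df}

The cell $t=\tp(\emptyset)$ is the unique sink of $G(\Delta)$. Put $\out(\sigma)=\{e\in\sigma: D(\sigma,e)_f=+\}$. Then
\begin{equation}\label{eq:interval}
\tp(\tau)=\sigma\quad\Longleftrightarrow\quad \out(\sigma)\subseteq\tau\subseteq\sigma .
\end{equation}
This is the familiar partition of a complex into intervals by an abstract objective function \cite{Ka}. The circuit in $\sigma+f$ that is positive at $f$ is negative on $\out(\sigma)$ and positive on the rest of $\sigma$. If a face $\rho$ is not a cell, then its link is a fan in $N/\rho$, and the digraph of this fan is the star of $\rho$.

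We use the following known facts about a proper program. Each face has a unique source and a unique sink \cite[Section 10.1]{om}. The sink of a face can be reached within the face from each of its vertices, by Todd's finite simplex rule \cite{To85}.

Let $\widehat G_\pi$ be obtained from $G_\pi^+$ by subdividing each edge once. Its nodes are the vertices and edges of $P_\pi$, and two obstacles are linked exactly when they lie in the same strong component of $\widehat G_\pi$.

\begin{prp}\label{prp:reduction}
For every proper program $\pi$ of dimension $d\ge2$ there are a fan $\Delta$, in an oriented matroid $N$ of rank $d$, and a map $\varphi$ from the nodes of $G(\Delta)$ to those of $\widehat G_\pi$ with the following properties.
\begin{itemize}
\item[(i)] $G(\Delta)$ has a unique source $s$, and $\varphi(s)$, $\varphi(t)$ are the source and the sink of $G_\pi^+$.
\item[(ii)] $\varphi$ maps each arc to an arc or to a single node.
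\item[(iii)] For each obstacle $x$, some covector of $N$ is zero at $f$ and positive on every node in $\varphi^{-1}(x)$.
\end{itemize}
\end{prp}

\begin{proof}
Delete all loops of $M$ and write $E_0=\{e_1,\dots,e_n\}$. Replace each $e_i$ in turn by the lexicographic extension $[e_i^+,g^+]$, and then replace $f$ by $[f^+,e_1^+,\dots,e_n^+]$; see \cite[Section 7.2]{om}. Call the result $M'$, and put $N=M'/g$. This standard perturbation has two properties.

First, $N\setminus f=(M/g)\setminus f$. In $N$, the element $f$ is nonzero on every cocircuit of $N\setminus f$, and it keeps its old sign wherever that was nonzero.

Second, the feasible region of $(M',g,f)$ is nonempty, bounded and simple. The constraints vanishing at one of its vertices form a basis $\sigma$ of $N$, and $\sigma\subseteq Z(v)$ for a unique vertex $v$ of $P_\pi$. We put $\varphi(\sigma)=v$.

Let $\Delta$ have these bases as its cells. Then (F1) and (F2) hold, while (F3) and the uniqueness of the source follow from the facts quoted above.

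Consider arcs $\sigma\to\rho\to\sigma'$ with $\rho=\sigma-e$. If $\varphi(\sigma)=\varphi(\sigma')$, let $\varphi(\rho)$ be this vertex. Otherwise the face of $P_\pi$ on which $\rho$ vanishes is an edge joining $\varphi(\sigma)$ to $\varphi(\sigma')$, and we let $\varphi(\rho)$ be this edge. Seen from $\varphi(\sigma)$, its direction is $D(\sigma,e)$. Since $\pi$ is proper, the perturbation did not change the sign of $f$ on this direction. This proves (ii).

The direction of an edge at $\varphi(s)$ is nonnegative on the basis $s$, and $\out(s)=s$. By orthogonality with the circuit in $s+f$, it is positive at $f$. Hence $\varphi(s)$ is the source. The sink is treated in the same way, which proves (i).

For (iii), note that every node in $\varphi^{-1}(x)$ is a subset of $Z(x)$. There are covectors $Y^1,Y^2$ of $N$ that are nonnegative on $Z(x)$ and have opposite nonzero signs at $f$. For a vertex, take the directions of an outgoing and an incoming edge; for an edge, take its two directions. There is also a covector $W$ of $N$ that is positive on $Z(x)$. To obtain it, eliminate $g$ between the tope in $P_\pi$ and the negative of the covector of $x$. Eliminating $f$ between $Y^1\circ W$ and $Y^2\circ W$ gives the required covector.
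\end{proof}

\section{Construction of a dipath avoiding the obstacles}

This section is devoted to the following theorem, from which Theorems~\ref{thm:main} and \ref{thm:P} will be derived.

\begin{thm}\label{thm:fan}
Let $\Delta$ be a fan in an oriented matroid $N$ of rank $d\ge2$, and let $G(\Delta)$ have a unique source $s$. Let the nodes other than $s$ and $t$ be partitioned into blocks $B_1,\dots,B_m$ so that no arc leads from a block to an earlier one. Let $S$ be a set of nodes other than $s$ and $t$, and let $A_j$ be the union of the members of $S\cap B_j$. Suppose that
\begin{itemize}
\item[(a)] $A_j\ne\emptyset$ for at most $d-1$ indices $j$, and
\item[(b)] for each $j$, some covector of $N$ is zero at $f$ and positive on $A_j$.
\end{itemize}
Then $G(\Delta)$ has a dipath from $s$ to $t$ that avoids $S$.
\end{thm}

The proof has three steps. First, we show in Proposition~\ref{prp:acyclic} that a union of strong components is homologically trivial in every half-space of a suitable family. Second, we show in Proposition~\ref{prp:cost} that passing a block that meets $S$ costs at most one dimension. Third, we push a nonzero homology class through all the blocks.

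We begin with notation. Order covectors as usual by $0<+$ and $0<-$, identify a poset with its order complex, and write $Y^+=\{e:Y_e=+\}$. Let
\[
\HH=\{Y\neq 0: Y_f\le0\},\qquad \EE=\{Y\ne0: Y_f=0\},
\]
where $Y$ ranges over the covectors of $N$. By the topological representation theorem, $\HH$ is a $(d-1)$-ball with boundary sphere $\EE$. For $\PP\in\{\HH,\EE\}$ and a set $A$ of elements, put $\PP(A)=\{Y\in\PP: A\subseteq Y^+\}$. We also need the following consequence of that theorem.
\begin{itemize}
\item[(C)] A nonempty set of nonzero covectors defined by conditions of the forms $Y_e=+$, $Y_e=0$ and $Y_e\le0$ is contractible, unless it is closed under negation.
\end{itemize}
Indeed, a nonempty intersection of closed sides in a pseudosphere arrangement is a sphere or a ball \cite[Sections 4.3 and 5.1]{om}. A set as in (C) that is not closed under negation lies between such a ball and its interior.

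Call a cell $\sigma$ \emph{extreme} if $\out(\sigma)$ is $\emptyset$ or $\sigma$. In the setting of Theorem~\ref{thm:fan}, the extreme cells are $s$ and $t$.

\begin{lem}\label{lem:basic}
The following hold in every fan.
\begin{itemize}
\item[(a)] $Y^+\cap\sigma\ne\out(\sigma)$ for every cell $\sigma$ and every $Y\in\HH$.
\item[(b)] If $\tau$ is a nonempty face and not an extreme cell, then $\EE(\tau)$ and $\HH(\tau)$ are nonempty and contractible.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that equality holds. Then the entrywise product of $Y$ and the circuit in $\sigma+f$ has no positive entry. It has a nonzero entry, because $Y\neq0$ and $\sigma$ is a basis. This contradicts orthogonality.

(b) If $\tau$ is not a cell, then $\tau+f$ is independent by (F2). If $\tau$ is a cell, then the only circuit in $\tau+f$ has both signs on $\tau$. In either case some covector is positive on $\tau$ and zero at $f$. Now apply (C).
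\end{proof}

All homology is taken over $\F$, and a complex is \emph{acyclic} if all its homology vanishes. A \emph{family} is a set $\Omega$ of faces that contains every face lying between two of its members. It spans a chain complex $C(\Omega)$, in which the boundary of a face is the sum of those of its facets that belong to $\Omega$. The empty face is allowed and has degree $-1$. For $Y\in\HH$ put
\[
\Omega[Y]=\{\tau\in\Omega:\tau\subseteq Y^+\},\qquad Q_\Omega(Y)=C(\Omega)/C(\Omega[Y]).
\]
For $Y\le Y'$ there are natural maps $C(\Omega[Y])\to C(\Omega[Y'])$ and $Q_\Omega(Y)\to Q_\Omega(Y')$.

Let $F$ be any such functor from $\PP$ to chain complexes. We form the usual total complex
\[
C(\PP;F)=\bigoplus_{c=(Y_0<\dots<Y_p)}c\otimes F(Y_0),
\]
where deleting $Y_0$ from $c$ applies the map $F(Y_0)\to F(Y_1)$. An element has \emph{level} at most $p$ if it involves only simplices $c$ of dimension at most $p$. The filtration by level gives a spectral sequence with $E^2_{p,q}=H_p(\PP;H_qF)$.

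\subsection{Blocks without obstacles}

A set $K$ of cells is \emph{convex} if every dipath between two cells of $K$ visits no cell outside $K$. The cells of a strong component are an example. Put
\[
\Omega_K=\{\tau\in\Delta:\tp(\tau)\in K\}.
\]
If $\tau\subseteq\tau'$, then by (F3) there is a dipath from $\tp(\tau')$ to $\tp(\tau)$. Hence $\Omega_K$ is a family when $K$ is convex.

\begin{prp}\label{prp:acyclic}
For every fan, every convex set $K$ of cells and every $Y\in\HH$, the complex $C(\Omega_K[Y])$ is acyclic.
\end{prp}

If the digraph had no directed cycle, we could prove this by adding the cells one at a time. In general we use induction on the rank, through the next lemma.

\begin{df}
A family $\Omega$ is \emph{regular} at a nonempty face $\rho$ if there is a set $K$ of cells containing $\rho$, convex in the star of $\rho$, such that a face $\tau\supseteq\rho$ belongs to $\Omega$ exactly when $\tp(\tau)\in K$.
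\end{df}

\begin{lem}\label{lem:wall}
Assume that Proposition~\ref{prp:acyclic} holds in ranks less than $d$. Let $Y\le Y'$ in $\HH$, and let $\Omega$ be regular at every nonempty face contained in $Y'^+\setminus Y^+$. Then $C(\Omega[Y])\to C(\Omega[Y'])$ is an isomorphism on homology.
\end{lem}

\begin{proof}
The quotient is spanned by the faces $\tau\in\Omega[Y']$ for which $\rho=\tau\setminus Y^+$ is nonempty. Filter it by $|\rho|$. The graded pieces are direct sums, over the faces $\rho$, of the complexes spanned by
\[
\{\tau\in\Omega:\ \rho\subseteq\tau,\ \tau\setminus\rho\subseteq Y^+\}.
\]
Since $Y\le Y'$, the covector $Y$ vanishes on $\rho$. So $\rho$ is not a cell, and $Y$ is a nonzero covector of $N/\rho$ with $Y_f\le0$. By regularity, the displayed family becomes $\Omega_K[Y]$, for a convex set $K$ in the link of $\rho$, once $\rho$ is removed from each face. Its complex is therefore acyclic.
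\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:acyclic}]
Suppose first that $K=\{\sigma\}$. By \eqref{eq:interval}, $\Omega_K[Y]$ consists of the sets between $\out(\sigma)$ and $\sigma\cap Y^+$. By Lemma~\ref{lem:basic}(a), this is empty or a Boolean interval with more than one member. In both cases its complex is acyclic.

Suppose next that $K$ contains an extreme cell $\sigma$. Then $K-\sigma$ is convex, and $C(\Omega_{\{\sigma\}}[Y])$ is a subcomplex or a quotient of $C(\Omega_K[Y])$. It therefore suffices to treat $K-\sigma$, and we may assume that $K$ has no extreme cell. In rank one every cell is extreme, so we may also assume that $d\ge2$ and argue by induction on $d$.

Put $F(Y)=C(\Omega_K[Y])$. The family $\Omega_K$ is regular at every nonempty face. By Lemma~\ref{lem:wall}, each $H_qF$ is a local system on the ball $\HH$, and hence is constant, say equal to $L_q$. We compute the homology of
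\[
T=C(\HH;F)/C(\EE;F)
\]
in two ways.

Filtering by level gives $E^2_{p,q}=H_p(\HH,\EE)\otimes L_q$. This is concentrated in the column $p=d-1$, so $H_{d-1+q}(T)\cong L_q$.

Filtering by the dimension of the face gives one summand for each $\tau\in\Omega_K$, namely the chain complex of the pair $(\HH(\tau),\EE(\tau))$. The face $\tau$ is nonempty, since $t\notin K$, and it is not an extreme cell. By Lemma~\ref{lem:basic}(b), every summand is acyclic.

Thus $T$ is acyclic, and $L_q=0$ for all $q$.
\end{proof}

\subsection{Blocks containing obstacles}

When a block meets $S$, the homology may jump as $Y$ moves, but only when an element of $A_j$ changes sign. The next lemma describes coefficient systems of this kind. From now on $d\ge2$.

\begin{lem}\label{lem:half}
Let $A$ be a set of elements with $\EE(A)\ne\emptyset$. Let $F$ be a functor from $\HH$ to vector spaces such that $F(Y)\to F(Y')$ is an isomorphism whenever $Y\le Y'$ and $Y^+\cap A=Y'^+\cap A$.
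\begin{itemize}
\item[(a)] $H_p(\HH;F)=0$ for $p>0$, and $H_0(\HH;F)\cong F(Y)$ for every $Y\in\HH(A)$.
\item[(b)] If $F$ vanishes on $\EE(A)$, then $H_p(\EE;F)=0$ for $p\le d-3$.
\end{itemize}
\end{lem}

\begin{proof}
If $A=\emptyset$, then $F$ is a local system on a ball and both claims are clear. So let $A\neq\emptyset$, and let $\PP\in\{\HH,\EE\}$. For $\alpha\subseteq A$ put
\[
\PP_\alpha=\{Y\in\PP:Y^+\cap A=\alpha\}.
\]
By (C), each nonempty $\PP_\alpha$ is contractible. For $\alpha=\emptyset$, this uses that $\PP_\emptyset$ contains $-Y$ but not $Y$ when $Y\in\EE(A)$. Hence $F$ is constant on $\PP_\alpha$, say equal to $F_\alpha$.

Filter $C(\PP;F)$ by the size of $\alpha=Y_0^+\cap A$, where $Y_0$ is the least element of the simplex. The piece belonging to $\alpha$ is $F_\alpha$ tensored with the chain complex of the pair
\[
\Bigl(\PP(\alpha),\ \bigcup_{e\in A\setminus\alpha}\PP(\alpha+e)\Bigr).
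\]
All intersections of the sets $\PP(\alpha+e)$ contain $\PP(A)$, so they are contractible by (C). By the nerve theorem, their union is contractible if $\alpha\ne A$. Also $\PP(\alpha)$ is contractible if $\alpha\neq\emptyset$. So only two pieces can have homology. The piece for $\alpha=A$ contributes $F_A$ in degree $0$. The piece for $\alpha=\emptyset$ contributes $F_\emptyset\otimes\widetilde H_*(\PP)$, which is zero for $\PP=\HH$ and is concentrated in degree $d-2$ for $\PP=\EE$. Both claims follow.
\end{proof}

\begin{prp}\label{prp:cost}
Let $\Omega$ be a family of nonempty faces that contains no extreme cell. Let $A$ be a set with $\EE(A)\ne\emptyset$, and suppose that $\Omega$ is regular at every nonempty face disjoint from $A$.
\begin{itemize}
\item[(a)] $Q_\Omega(Y)$ is acyclic for every $Y\in\EE(A)$.
\item[(b)] For $p\le d-3$, every cycle of level at most $p$ in $C(\EE;Q_\Omega)$ is the boundary of an element of level at most $p+1$.
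\item[(c)] If $A=\emptyset$, then for every $p$ such a cycle is the boundary of an element of level at most $p$.
\end{itemize}
\end{prp}

\begin{proof}
By Lemma~\ref{lem:wall} and Proposition~\ref{prp:acyclic}, each functor $H_qQ_\Omega$ satisfies the hypothesis of Lemma~\ref{lem:half}.

(a) Filter $C(\HH;Q_\Omega)$ by the dimension of the face. The summand for $\tau$ is the chain complex of the pair $(\HH,\HH(\tau))$, which is acyclic by Lemma~\ref{lem:basic}(b). So $C(\HH;Q_\Omega)$ is acyclic. By Lemma~\ref{lem:half}(a), its level spectral sequence is concentrated in the column $p=0$. There it equals the homology of $Q_\Omega(Y)$ for any $Y\in\HH(A)$, and so this homology vanishes.

(b) Let $z$ be such a cycle, and let $z_p$ be its part on the $p$-simplices. The coefficients of $z_p$ are cycles, and their classes form a $p$-cycle of $\EE$ with coefficients in $H_*Q_\Omega$. By (a) and Lemma~\ref{lem:half}(b), this $p$-cycle is a boundary. Hence there are elements $w_{p+1}$ and $w_p$, supported on simplices of dimensions $p+1$ and $p$, such that $z+\partial(w_{p+1}+w_p)$ has level at most $p-1$. Repeat with $p-1,\dots,0$.

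(c) By (a), every $Q_\Omega(Y)$ with $Y\in\EE$ is acyclic. So the same argument works for every $p$, with $w_{p+1}=0$.
\end{proof}

\subsection{Passing through all blocks}

Let $\Delta^\circ$ be the complex of nonempty faces of $\Delta$ other than $s$ and $t$. For a cell $\sigma$, let $\partial\sigma$ be the sum of its ridges. We first identify the class to be pushed.

\begin{lem}\label{lem:class}
For every $Y_0\in\EE$, the cycle $(Y_0)\otimes\partial s$ is not a boundary in $C(\EE;Q_{\Delta^\circ})$.
\end{lem}

\begin{proof}
By (F1), $\partial s+\partial t$ is the boundary of the sum of all other cells. So we may replace $s$ by $t$. Let $X$ be the complex of nonempty proper faces of $t$. By \eqref{eq:interval}, $\Delta^\circ\setminus X=\Omega_K$, where $K$ is the convex set of all cells other than $s$ and $t$. By Proposition~\ref{prp:cost}(c), the inclusion $C(\EE;Q_X)\to C(\EE;Q_{\Delta^\circ})$ is an isomorphism on homology.

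Every $Y\in\EE$ has both signs on $t$, by orthogonality with the positive circuit $t+f$. So $X[Y]$ is a nonempty simplex in the $(d-2)$-sphere $X$. Hence the homology of $Q_X(Y)$ is $\F$, concentrated in degree $d-2$ and generated by $\partial t$. The level spectral sequence now gives
\[
H_{d-2}\bigl(C(\EE;Q_X)\bigr)\cong H_0(\EE),
\]
and under this isomorphism $(Y_0)\otimes\partial t$ corresponds to the class of the point $Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
If $S=\emptyset$, the claim follows from (F3), so let $S\ne\emptyset$. Let $W$ be the set of endpoints of dipaths that start at $s$ and whose nodes, except possibly the last, avoid $S$. Suppose for a contradiction that $t\notin W$.

For $1\le j\le m+1$, let $X_j$ be the complex of nonempty faces contained in some node of $W\cap(B_j\cup\dots\cup B_m)$. Then
\[
\Delta^\circ\supseteq X_1\supseteq X_2\supseteq\dots\supseteq X_{m+1}=\emptyset,
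\]
and $X_1$ contains all ridges of $s$. Put $\Omega_j=X_j\setminus X_{j+1}$.

We claim that $\Omega_j$ is regular at every nonempty face $\rho$ disjoint from $A_j$. No node of $B_j$ that contains $\rho$ belongs to $S$. Hence a dipath in the star of $\rho$ that starts in $W\cap B_j$ remains in $W$, up to and including its first node outside $B_j$. Let $K$ be the set of cells in $W\cap B_j$ that contain $\rho$. A dipath between two nodes of $B_j$ stays in $B_j$, so $K$ is convex in the star of $\rho$. Now let $\tau\supseteq\rho$ be a face.
\begin{itemize}
\item Suppose $\tau\in\Omega_j$. Then $\tau$ lies in a node of $W\cap B_j$. Follow a dipath from this node to $\tp(\tau)$ in the star of $\tau$. Its first node outside $B_j$ would belong to $W$. That node cannot be $t$, and it cannot lie in a later block, because $\tau\notin X_{j+1}$. So the dipath stays in $B_j$, and $\tp(\tau)\in K$.
\item Suppose $\tp(\tau)\in K$. Then $\tau\in X_j$. Every node containing $\tau$ has a dipath to $\tp(\tau)$, so no such node lies in a later block. Hence $\tau\in\Omega_j$.
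\end{itemize}
This proves the claim. Thus Proposition~\ref{prp:cost} applies to $\Omega_j$ with $A=A_j$. We use it through the exact sequences
\[
0\to Q_{X_{j+1}}(Y)\to Q_{X_j}(Y)\to Q_{\Omega_j}(Y)\to0 .
\]

Let $i$ be the least index with $A_i\neq\emptyset$. Choose $Y_0\in\EE(A_i)$, and put $z=(Y_0)\otimes\partial s$. By Proposition~\ref{prp:cost}(a), $Q_{\Omega_j}(Y_0)$ is acyclic for all $j\le i$. Hence $z$ is homologous to a cycle of level $0$ in $C(\EE;Q_{X_{i+1}})$.

Now let $j>i$, and suppose that $z$ is homologous to a cycle $z'$ of level at most $p$ in $C(\EE;Q_{X_j})$. If the image of $z'$ in $C(\EE;Q_{\Omega_j})$ bounds an element of level at most $p'\ge p$, lift this element and add its boundary to $z'$. This gives a homologous cycle of level at most $p'$ in $C(\EE;Q_{X_{j+1}})$. By Proposition~\ref{prp:cost}, we can take $p'=p$ if $A_j=\emptyset$, and $p'=p+1$ if $A_j\ne\emptyset$ and $p\le d-3$.

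At most $d-2$ indices $j>i$ have $A_j\neq\emptyset$, and we start at level $0$. So $p\le d-3$ whenever we come to one of them, and the process runs to the end. Since $X_{m+1}=\emptyset$, it shows that $z$ is a boundary in $C(\EE;Q_{\Delta^\circ})$. This contradicts Lemma~\ref{lem:class}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\le1$ there is nothing to prove. Otherwise take $\Delta$ and $\varphi$ from Proposition~\ref{prp:reduction}. List the strong components of $\widehat G_\pi$ so that no arc leads backward. Let the blocks be their preimages under $\varphi$, with $s$ and $t$ removed. Each component contains at most one member of $S$. By Proposition~\ref{prp:reduction}, the set $\varphi^{-1}(S)$ therefore satisfies the hypotheses of Theorem~\ref{thm:fan}. A dipath from $s$ to $t$ that avoids $\varphi^{-1}(S)$ is mapped by $\varphi$ to a directed walk from the source to the sink that avoids $S$.
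\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
We may assume $d\ge2$. Let the cells of $\Delta$ be the vertices of the cube. If $e\in\sigma$ and $\{e,e'\}=\{a_i,b_i\}$, then the circuit in $\sigma+e'$ has the same nonzero sign at $e$ and $e'$. By orthogonality this gives (F1), and (F2) is the nondegeneracy assumption. The digraph $G(\Delta)$ is the subdivided cube. The cube orientation has a unique sink in every subcube \cite{To84,Kl}. In any such orientation, the source is unique, and the sink of a subcube can be reached within it from each of its vertices \cite{SW}. So $\Delta$ is a fan with a unique source.

Take the strong components of $G(\Delta)$ other than $\{s\}$ and $\{t\}$ as blocks. Each block contains at most one obstacle, so hypothesis (b) of Theorem~\ref{thm:fan} holds by Lemma~\ref{lem:basic}(b). That theorem gives the dipath, and the analogue of Corollary~\ref{cor:paths} follows as before.
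\end{proof}

\section{Concluding remarks}

We have shown that the Holt-Klee theorem holds for all oriented matroid programs and all nondegenerate P-matroid complementarity problems, except possibly for separators with two members in one strong component. Directed cycles alone do no harm. By Proposition~\ref{prp:acyclic}, a strong component without obstacles costs nothing. By Proposition~\ref{prp:cost}, a component with one obstacle costs no more than a single vertex would.

The question of \cite{FMO} remains open in full generality. Together with \cite{Mo}, our result limits the form of a counterexample. It must have dimension $d\ge5$, and every separator with fewer than $d$ members must contain two that lie on a common closed directed walk.

It is clear where our argument stops. Lemma~\ref{lem:half} needs one covector that vanishes at $f$ and is positive on all the constraints defining the obstacles in a block. Theorem~\ref{thm:fan} allows any number of obstacles in a block when such a covector exists, but two linked obstacles need not have one. What is missing is a proof that a strong component containing $k$ obstacles raises the level by at most $k$. The element $g$ played no role after Section~\ref{sec:fans}, and we do not know whether the missing statement holds for all fans or depends on the fan coming from a program.

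\end{document}
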